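\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\N}{{\mathbb N}_0}
\newcommand{\E}{{\mathbb E}}

\title{Unfolding Transform of a Numerical Semigroup and Non-Asymptotic Fibonacci-Like Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical semigroups whose Frobenius number is less than three times their multiplicity grow according to the Fibonacci recursion. We introduce an injection, the unfolding transform, which reduces all the other semigroups to these ones. It shows that the Fibonacci recursion, iterated enough times, holds as an inequality for every Frobenius number.

It follows that Backelin's asymptotic formula for the number of semigroups with Frobenius number $F$ is an upper bound for every $F$. Repeating the argument, we bound the genus polynomial of these semigroups by a $q$-exponential series. In particular, there are fewer than ${\rm e}\cdot2^{\lfloor (F-1)/2\rfloor}$ of them, where ${\rm e}=2.718\dots$

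Finally, we turn to the number $n_g$ of semigroups of genus $g$. We prove that the constant in Zhai's formula $n_g\sim S\phi^g$ satisfies $S\leq\frac{\phi}{\sqrt5}\prod_{k\geq1}(1-\phi^{-k})^{-1}<6$, and that $|n_g-S\phi^g|<380\,(25/16)^g$ for every $g$.
\end{abstract}

\section{Introduction}

A numerical semigroup $\Lambda$ is an additive submonoid of $\N=\{0,1,2,\dots\}$ with finite complement. The elements of this complement are the {\em gaps}, their number $g$ is the {\em genus}, and the largest one is the {\em Frobenius number} $F$ (with $F=-1$ for $\N$). The least positive element $m$ of $\Lambda$ is its {\em multiplicity}. Notice that $F$ is neither $2m$ nor $3m$. All intervals below are intervals of integers.

Let $n_g$ be the number of semigroups of genus $g$ and let $\phi=\frac{1+\sqrt5}{2}$. Bras-Amor\'os \cite{Fib} conjectured that $n_g\geq n_{g-1}+n_{g-2}$ and that $n_{g+1}/n_g\to\phi$. She later introduced the ordinarization transform \cite{Ord} in order to compare consecutive genera. The upper bounds for $n_g$ in \cite{Bounds,Elizalde} are explicit, but they have exponential growth rate $2$. Zhao \cite{Zhao} described the semigroups with $F<3m$, and Zhai \cite{Zhai} proved that $n_g\sim S\phi^g$ for some constant $S$. Zhao's computations give $S\geq3.78$, and we know of no earlier numerical upper bound. Bacher \cite{Bacher} and Zhu \cite{Zhu} reproved Zhai's theorem and obtained asymptotic estimates for the error. Recently Liu \cite{Liu} proved that $n_{g+1}\geq n_g$ for all $g$, by a computer-assisted argument which treats $g\leq836$ and $g\geq837$ separately.

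The parallel problem for the number $N(F)$ of semigroups with Frobenius number $F$ goes back to Wilf \cite{Wilf}. Backelin \cite{Backelin} proved that $N(F)/2^{\lfloor (F-1)/2\rfloor}$ lies between $1$ and $4$, and that it converges when $F$ grows with a fixed parity. The typical genus of these semigroups was studied in \cite{Singhal}.

In both problems the semigroups with $F>3m$ have required estimates of their own. Here we will see that a single injection reduces them to the semigroups with $F<3m$. Let $P_{m,F}(x)$ be the sum of $x^{g}$ over all semigroups with multiplicity $m$ and Frobenius number $F$, and let $P_F=\sum_mP_{m,F}$. Write $\preceq$ for coefficientwise inequality. We prove in Section~\ref{s:unfold} that, for all $F\geq1$,
$$(x+x^2)^kP_F(x)\preceq P_{F+2k}(x)\qquad\mbox{whenever }k\geq F.$$

Then we repeat the argument, removing the smallest element each time, as is done in the ordinarization transform. With $[k]=1+x+\dots+x^{k-1}$ and $[k]!=[1][2]\cdots[k]$, the outcome (Theorem~\ref{t:frob}) is that
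$$P_F(x)<x^{\lfloor F/2\rfloor+1}(1+x)^{\lfloor (F-1)/2\rfloor}\sum_{k\geq0}\frac1{x^k[k]!}$$
for all $F\geq1$ and all $x>\frac12$. We also identify the best constant that can replace the series. At $x=1$ the series equals ${\rm e}$, and at $x=1/\phi$ it is the generating function of the integer partitions.

The last section gives the bound $S<6$ and an explicit error term for $n_g$. The asymptotic formulas of Backelin and Zhai are not used, and they come out as by-products. We do not prove the one-step inequality $n_g\geq n_{g-1}+n_{g-2}$, nor the conjecture on ordinarization numbers of \cite{Ord}.

\section{Unfolding a numerical semigroup}\label{s:unfold}

From now on we write $y=x+x^2$.

\subsection{Semigroups with $F<3m$ and their patterns}

A {\em pattern} of length $\ell\geq1$ is a pair of sets $(A,D)$ with
$$0\in A\subseteq[0,\ell],\qquad \ell\in D\subseteq[1,\ell],\qquad D\cap(A+A)=\emptyset.$$
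Its {\em weight} is $\ell+\#([1,\ell]\setminus A)+\#D$. Let $Q_\ell(x)$ be the sum of $x^{\rm weight}$ over the patterns of length $\ell$. For instance, $Q_1=x^3$ and $Q_2=x^5+x^6$.

Patterns are equivalent to the stressed words of \cite{Zhu}, which also appear in \cite{Bacher}. The next lemma is essentially Zhao's description \cite{Zhao}; see also \cite{EF}. For $F\geq1$ let $\epsilon\in\{1,2\}$ have the parity of $F$, and set
$$B_F(x)=x^{\lfloor F/2\rfloor+1}(1+x)^{\lfloor (F-1)/2\rfloor}=x^\epsilon y^{(F-\epsilon)/2}.$$

\begin{lemma}\label{l:shallow}
\begin{enumerate}
\item For $F\geq1$ we have $\sum_{m>F/2}P_{m,F}=B_F$.
\item For $m>\ell\geq1$ we have $P_{m,2m+\ell}=y^{m-1-\ell}Q_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m>F/2$, then $1,\dots,\lfloor F/2\rfloor$ and $F$ are gaps, and the integers strictly between $F/2$ and $F$ can be chosen freely. This gives the first item.

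Suppose that $F=2m+\ell<3m$. The semigroup $\Lambda$ contains $m$ and $2m$, and it is determined by the sets
$$A=\{i\in[0,\ell]:m+i\in\Lambda\},\qquad D=\{f\in[1,\ell]:2m+f\notin\Lambda\},$$
together with $\Lambda\cap[m+\ell+1,2m-1]$. If a sum of two positive elements is at most $F$, then both lie in $m+A$. So closure under addition is equivalent to $D\cap(A+A)=\emptyset$, and the third set is arbitrary. The genus is the weight of $(A,D)$, plus $m-1-\ell$, plus the number of gaps among the $m-1-\ell$ integers in $[m+\ell+1,2m-1]$.
\end{proof}

\subsection{The unfolding transform}

Now let $\Lambda$ have multiplicity $m$ and Frobenius number $2m+\ell$, with $\ell>m$. Put
$$Y=\{i\in\N:m+i\in\Lambda\}.$$
We say that $i\in[m,\ell]$ is {\em forced} if $i-m\in Y+Y$. This means that $m+i$ is a sum of two positive elements of $\Lambda$, so every forced integer belongs to $Y$. The integer $m$ is always forced.

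Given any subset $X\subseteq[m,\ell]$, the {\em unfolding transform} of $\Lambda$ along $X$ is the pair $(A,D)$ defined by
\begin{align*}
A&=(Y\cap[0,\ell])\setminus\{i\in X:i\mbox{ is forced}\},\\
D&=\{i-m:i\in X,\ i\mbox{ is not forced}\}\cup\{i-m:i\in[\ell+1,\ell+m]\setminus Y\}.
\end{align*}

For instance, the semigroup $\Lambda=\{0,3,6,7,9,10,12,13,\dots\}$ has genus $6$, with $m=3$ and $\ell=5$. The only forced integer is $3$. Unfolding along $X=\{3,4\}$ gives $A=\{0,4\}$ and $D=\{1,5\}$. This is the pattern of the semigroup $\{0,6,10,12,14,15,16,18,19,\dots\}$, which has genus $11$.

\begin{theorem}\label{t:unfold}
Fix $\ell>m$. The unfolding transform $(\Lambda,X)\mapsto(A,D)$ is injective. If $\Lambda$ has genus $g$, then $(A,D)$ is a pattern of length $\ell$ and weight $g+(\ell-m+1)+\#X$. Consequently
$$y^{\ell-m+1}P_{m,2m+\ell}\preceq Q_\ell.$$
\end{theorem}

\begin{proof}
Clearly $0\in A$. We have $0\notin D$ because $m$ is forced, and $\ell\in D$ because $\ell+m\notin Y$. No element of $D$ belongs to $Y+Y$. For the first part of $D$ this holds by definition, and for the second part it follows from $m+Y+Y\subseteq Y$. Since $A\subseteq Y$, the pair $(A,D)$ is a pattern.

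Each element of $X$ either deletes one element of $Y\cap[1,\ell]$ or contributes one element to $D$, and the two parts of $D$ are disjoint. So the weight is
$$\ell+\#([1,\ell+m]\setminus Y)+\#X=\ell+(g-m+1)+\#X.$$

Let us recover $Y$ and $X$ from $(A,D)$. The sets $Y$ and $A$ agree on $[0,m-1]$. Take $i=m,\dots,\ell$ in increasing order. Whether $i$ is forced depends only on $Y\cap[0,i-m]$, which is already known.
\begin{itemize}
\item If $i$ is forced, then $i\in Y$, and $i\in X$ if and only if $i\notin A$.
\item If $i$ is not forced, then $i\in Y$ if and only if $i\in A$, and $i\in X$ if and only if $i-m\in D$.
\end{itemize}
Finally, $D\cap[\ell-m+1,\ell]$ determines $Y\cap[\ell+1,\ell+m]$, and all larger integers are in $Y$. This proves injectivity. The inequality follows by summing over $\Lambda$ and $X$.
\end{proof}

\subsection{The iterated Fibonacci inequality}

\begin{corollary}\label{c:iter}
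If $F>2m$ and $k\geq\max(0,F-3m+1)$, then $y^kP_{m,F}\preceq P_{m+k,F+2k}$. Moreover, $y^kP_F\preceq P_{F+2k}$ for all $k\geq F\geq1$.
\end{corollary}

\begin{proof}
Put $\ell=F-2m$. Since $m+k>\ell$, Lemma~\ref{l:shallow} gives $P_{m+k,F+2k}=y^{m+k-1-\ell}Q_\ell$. The first claim is then an equality if $\ell<m$, it is trivial if $\ell=m$, and it follows from Theorem~\ref{t:unfold} if $\ell>m$. For the second claim, sum over $m<F/2$ and add $y^kB_F=B_{F+2k}$.
\end{proof}

The case $k=1$, summed over $F$, would give $n_g\geq n_{g-1}+n_{g-2}$. However, some restriction on $k$ is necessary, since $N(7)=11$ and $N(9)=21$.

\section{The total weight of the patterns}

It remains to bound the polynomials $Q_\ell$. In this section $x$ is a fixed positive real number.

\subsection{Missing sums of a random set}

For $k\geq0$ define
$$p_k=\frac1{[k+2]},\qquad z_k=\frac{[k+2]}{[k+1]}=1+\frac{x^{k+1}}{[k+1]}.$$
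Both sequences are decreasing, with $0<p_k<1<z_k$. From $[n+1]=1+x[n]$ we get
\begin{equation}\label{e:ids}
\begin{gathered}
(1-p_k)z_k=x,\qquad p_k+x=z_{k+1},\\
p_k=z_{k+1}p_{k+1},\qquad (1-p_k)(z_k-1)=z_{k+1}-1.
\end{gathered}
\end{equation}

Let $A_k$ be the random subset of $\N$ which contains $0$ and contains each positive integer independently with probability $p_k$. For $A\subseteq\N$ let $M(A)=\N\setminus(A+A)$ be its set of {\em missing sums}. Missing sums of random sets are studied, for other purposes, in \cite{MO}. For $\ell\geq1$ put
$$\psi_{k,\ell}(A)=\begin{cases}(z_k-1)\,z_k^{\#(M(A)\cap[0,\ell-1])}&\mbox{if }\ell\in M(A),\\0&\mbox{otherwise,}\end{cases}$$
and let $h_{k,\ell}=\E\,\psi_{k,\ell}(A_k)$. Notice that enlarging $A$ can only decrease $\psi_{k,\ell}(A)$.

\begin{lemma}\label{l:Qh}
For all $\ell\geq1$ we have $Q_\ell(x)=y^\ell h_{0,\ell}$.
\end{lemma}

\begin{proof}
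Let $0\in A\subseteq[0,\ell]$. The probability that $A_0\cap[0,\ell]=A$ is $x^{\#([1,\ell]\setminus A)}/(1+x)^\ell$. Since $z_0=1+x$, the sum of $x^{\#D}$ over all $D$ such that $(A,D)$ is a pattern of length $\ell$ is $\psi_{0,\ell}(A)$.
\end{proof}

\subsection{Removing the smallest element}

The next lemma is a weighted version of the unfolding transform. The deletion of forced integers is replaced by a standard monotone coupling.

\begin{lemma}\label{l:rec}
For all $k\geq0$ and $\ell\geq1$,
$$h_{k,\ell}\leq(z_{k+1}-1)\,x^{\lfloor\ell/2\rfloor}z_{k+1}^{\lceil\ell/2\rceil-1}+p_k\sum_{1\leq j<\ell/2}(xz_{k+1})^{j-1}h_{k+1,\ell-2j}.$$
\end{lemma}

\begin{proof}
Write $p,z,p',z'$ for $p_k,z_k,p_{k+1},z_{k+1}$. We split the expectation according to the least positive element $j$ of $A_k$.

Suppose that $j>\ell/2$. Then an integer in $[1,\ell]$ is a missing sum exactly when it is not in $A_k$. By (\ref{e:ids}), each of $1,\dots,\lfloor\ell/2\rfloor$ contributes a factor $(1-p)z=x$. Each of the next $\lceil\ell/2\rceil-1$ integers contributes $p+(1-p)z=z'$, and $\ell$ contributes $(1-p)(z-1)=z'-1$. This gives the first term. If $j=\ell/2$, then $\ell$ is not a missing sum and the contribution is zero.

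Now fix $j<\ell/2$, an event of probability $(1-p)^{j-1}p$, and put $n=\ell-2j$. Conditionally on this event, $A_k=\{0\}\cup(j+T)$, where $T$ has the original distribution of $A_k$. We have
$$A_k+A_k=\{0\}\cup(j+T)\cup(2j+T+T).$$
Call an integer $i\geq1$ {\em open} for $T$ if $i-j\notin T+T$. This depends only on $T\cap[0,i-1]$, and all $i<j$ are open. The missing sums of $A_k$ are $1,\dots,j-1$, together with the integers $j+i$ such that $i$ is open and $i\notin T$.

Build another random set $T'$, containing $0$, by deciding on $i=1,2,\dots$ in order. Include $i$ with probability $p'$ if it is open for $T'$, and with probability $p$ otherwise. In the conditional expectation of $\psi_{k,\ell}(A_k)$, the integers $i\in[1,n+j]$ contribute as follows.
\begin{itemize}
\item An open $i<n+j$ contributes $p=z'p'$ if it is included, and $(1-p)z=z'(1-p')$ if it is not. This is $z'$ times the probability of the same decision for $T'$.
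\item Any other $i<n+j$ contributes the probability of the same decision for $T'$.
\item The integer $n+j$ must be open and not included. It contributes $(1-p)(z-1)=z'-1$.
\end{itemize}
The number of integers in $[1,n+j-1]$ which are open for $T'$ is $j-1+\#(M(T')\cap[0,n-1])$, and $n+j$ is open exactly when $n\in M(T')$. So the conditional expectation equals
$$(zz')^{j-1}\,\E\,\psi_{k+1,n}(T').$$

Take independent uniform real numbers $U_1,U_2,\dots$ between $0$ and $1$. Construct both $T'$ and $A_{k+1}$ by including $i$ whenever $U_i$ is less than the corresponding probability. Since $p'<p$, we get $A_{k+1}\subseteq T'$, and therefore $\E\,\psi_{k+1,n}(T')\leq h_{k+1,n}$. Multiplying by $(1-p)^{j-1}p$ and using $(1-p)z=x$ gives the $j$th term of the sum.
\end{proof}

\begin{theorem}\label{t:patterns}
Let $\epsilon\in\{1,2\}$ and $u>0$, and put $\Delta_i=[i+2]-xu[i+3]$. If $\Delta_0>0$, then all the $\Delta_i$ are positive and
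$$\sum_{t\geq0}h_{0,2t+\epsilon}\,u^t\leq x^{1+\epsilon}\sum_{k\geq0}\frac{(xu)^k}{\Delta_0\Delta_1\cdots\Delta_k}.$$
\end{theorem}

\begin{proof}
Regard $H_k=\sum_{t\geq0}h_{k,2t+\epsilon}u^t$ first as a formal power series in $u$. For $\ell=2t+\epsilon$ the first term in Lemma~\ref{l:rec} is $x^{\epsilon-1}(z_{k+1}-1)(xz_{k+1})^t$. So, coefficientwise in $u$,
$$H_k\preceq\frac{x^{\epsilon-1}(z_{k+1}-1)+p_kuH_{k+1}}{1-xz_{k+1}u}=\frac{x^{k+1+\epsilon}+uH_{k+1}}{\Delta_k}.$$
Each series $1/\Delta_k$ has non-negative coefficients, so we may iterate. After $K$ steps the remainder is divisible by $u^K$. This proves the claimed inequality coefficientwise.

For a real $u>0$, the condition $\Delta_i>0$ means that $xz_{i+1}u<1$. Since the $z_i$ decrease, it holds for all $i$ once it holds for $i=0$. All the geometric series involved then converge, and we can evaluate at $u$.
\end{proof}

\section{Bounds for each Frobenius number}

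For $\epsilon\in\{1,2\}$ define
$$C_\epsilon(x)=1+\frac1{x^\epsilon y}\sum_{t\geq0}\frac{h_{0,2t+\epsilon}}{y^{t}},\qquad E(x)=\sum_{k\geq0}\frac1{x^k[k]!}.$$
By the ratio test, $E(x)$ is finite for $x>\frac12$.

\begin{theorem}\label{t:frob}
Let $x>\frac12$ and $\epsilon\in\{1,2\}$. For every $F\geq1$ with the parity of $\epsilon$,
$$\frac{P_F(x)}{B_F(x)}<C_\epsilon(x)\leq E(x).$$
The first inequality is best possible, since the quotient tends to $C_\epsilon(x)$ as $F$ grows with this parity.
\end{theorem}

\begin{proof}
Take $u=1/y$ in Theorem~\ref{t:patterns}. Then $xu=\frac1{1+x}$ and
$$\Delta_i=\frac{(1+x)[i+2]-[i+3]}{1+x}=\frac{x[i+1]}{1+x}>0.$$
Therefore
$$C_\epsilon(x)\leq1+\frac xy\sum_{k\geq0}\frac{1+x}{x^{k+1}[k+1]!}=E(x).$$

The semigroups with $m>F/2$ contribute $1$ to $P_F/B_F$. For the others write $F=2m+\ell$ with $\ell=2t+\epsilon$, so that $B_F=x^\epsilon y^{m+t}$. By Lemma~\ref{l:shallow}, Theorem~\ref{t:unfold} and Lemma~\ref{l:Qh},
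\begin{equation}\label{e:term}
P_{m,2m+\ell}(x)\leq y^{m-1-\ell}Q_\ell(x)=y^{m-1}h_{0,\ell}=B_F(x)\,\frac{h_{0,2t+\epsilon}}{x^\epsilon y^{t+1}},
\end{equation}
with equality whenever $\ell<F/3$. So $P_F/B_F$ lies between the partial sums of $C_\epsilon(x)$ corresponding to $\ell<F/3$ and to $\ell<F$. All the terms of this convergent series are positive, and the result follows.
\end{proof}

At $x=1$ we have $[k]!=k!$, and $C_1(1)$ and $C_2(1)$ are Backelin's two limits.

\begin{corollary}
For every $F\geq1$, with $\epsilon\in\{1,2\}$ of the same parity,
$$N(F)<C_\epsilon(1)\,2^{\lfloor (F-1)/2\rfloor}\leq{\rm e}\cdot2^{\lfloor (F-1)/2\rfloor}.$$
\end{corollary}

\section{On the number of numerical semigroups of a given genus}

\subsection{The constant $S$}

Put
$$R(x)=1+\sum_{\ell\geq1}Q_\ell(x)=\sum_{j\geq0}s_jx^j,\qquad S=\frac\phi{\sqrt5}\,R(1/\phi).$$
Theorem~\ref{t:genus} will show that this $S$ is the limit of $n_g/\phi^g$.

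\begin{theorem}\label{t:S}
For every $m\geq1$, the sum of $\phi^{-g}$ over all numerical semigroups of multiplicity $m$ is less than $\sqrt5\,S/\phi$, and it tends to this value as $m$ grows. Furthermore,
$$S\leq\frac\phi{\sqrt5}\prod_{k\geq1}\frac1{1-\phi^{-k}}<6.$$
\end{theorem}

\begin{proof}
Take $x=1/\phi$, so that $y=1$ and $1-x=x^2$. By Lemma~\ref{l:Qh} and Theorem~\ref{t:frob},
$$R(x)=xC_1(x)+x^2C_2(x)\leq E(x)=\sum_{k\geq0}\frac{x^k}{(1-x)\cdots(1-x^k)}=\prod_{k\geq1}\frac1{1-x^k}.$$
The last equality is Euler's identity, obtained by classifying partitions by their largest part. Now $\prod_{k=1}^{10}(1-x^k)>0.1224$ and
$$\prod_{k\geq11}(1-x^k)\geq1-\sum_{k\geq11}x^k=1-x^9>0.9868.$$
So $R(x)<8.28$ and $S<0.7237\cdot8.28<6$.

The semigroups of multiplicity $m$ with $F<2m$ correspond to the subsets of $[m+1,2m-1]$, so they contribute $y^{m-1}=1$ to the sum. By (\ref{e:term}), those with $F=2m+\ell$ contribute at most $Q_\ell(x)$. Equality holds for $\ell<m$, while the contribution is zero for $\ell=m$. This proves the first statement.
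\end{proof}

\subsection{An error term for every genus}

\begin{lemma}\label{l:error}
Let $1/\phi<x<1$ and put $K(x)=\max_{k\in\N}\sqrt{3k+1}\,y^{-k}$. For every $g\geq0$,
$$-0.724\,R(x)\,x^{-g}\leq n_g-S\phi^g\leq(0.28+K(x))\,R(x)\,x^{-g}.$$
\end{lemma}

\begin{proof}
Let $t_g$ be the number of semigroups of genus $g$ with $F<3m$. Summing the formulas of Lemma~\ref{l:shallow}, and including $\N$, we get $\sum t_gx^g=R(x)/(1-x-x^2)$ as formal power series. By Binet's formula,
$$t_g-S\phi^g=-\frac1{\sqrt5}\sum_{j\leq g}s_j(-\phi)^{j-g-1}-\frac\phi{\sqrt5}\sum_{j>g}s_j\phi^{g-j}.$$
In the first sum $\phi^{j-g}\leq x^{j-g}$, and in the second one $\phi^{g-j}\leq x^{j-g}$. Since $\frac1{\phi\sqrt5}<0.28$ and $\frac\phi{\sqrt5}<0.724$, we obtain
$$-0.724\,R(x)x^{-g}\leq t_g-S\phi^g\leq0.28\,R(x)x^{-g}.$$

Let $d_{g,k}$ be the number of semigroups of genus $g$ with $F-3m+1=k$, so that $n_g-t_g=\sum_{k\geq2}d_{g,k}$. For a fixed $k$, different multiplicities give patterns of different lengths. Hence Theorem~\ref{t:unfold} yields
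$$\binom ki d_{g,k}\leq s_{g+k+i}\qquad(0\leq i\leq k).$$

We choose $i=i_k=\lfloor(k+1)\frac{x}{1+x}\rfloor$. This is a mode of the binomial distribution with parameters $k$ and $\frac x{1+x}$, and its probability is $\mu=\binom kix^{k+i}/y^k$. Add to the binomial variable an independent uniform variable between $0$ and $1$. The result has density at most $\mu$, so its variance is at least $\frac1{12\mu^2}$, the variance of a uniform density of height $\mu$. This variance is also at most $\frac k4+\frac1{12}$. So $1/\mu\leq\sqrt{3k+1}$, and
$$d_{g,k}\leq K(x)\,s_{g+k+i_k}\,x^{k+i_k}.$$
The integers $k+i_k$ are distinct, because $i_k$ is non-decreasing. Summing over $k$ gives $0\leq n_g-t_g\leq K(x)R(x)x^{-g}$.
\end{proof}

\begin{theorem}\label{t:genus}
For every $g\geq0$,
$$-74\left(\frac{25}{16}\right)^g<n_g-S\phi^g<380\left(\frac{25}{16}\right)^g.$$
\end{theorem}

\begin{proof}
Take $u=y^2$ in Theorem~\ref{t:patterns} and put $w=xy^2$. If $\Delta_0>0$, then by Lemma~\ref{l:Qh},
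\begin{equation}\label{e:R}
R(x)\leq1+x^2y(1+xy)\sum_{k\geq0}a_k,
\end{equation}
where
$$a_k=\frac{w^k}{\Delta_0\cdots\Delta_k},\qquad\Delta_k=\frac{1-w-x^{k+2}(1-wx)}{1-x}.$$
Let $x=\frac{16}{25}$, so that $y=1.0496$ and $w=0.7050625024$. The $\Delta_k$ are positive and increasing, and the first values are in Table~\ref{tab}. For $k\geq8$ we have $a_k/a_{k-1}\leq w/\Delta_8<0.88$. Thus
$$\sum_{k\geq0}a_k<76.76+8.68\cdot\frac{0.88}{0.12}<140.5.$$
Since $x^2y(1+xy)<0.7188$, we get $R(x)<102$. The maximum defining $K(x)$ is attained at $k=10$, and it is less than $3.44$. Now apply Lemma~\ref{l:error}.
\end{proof}

\begin{table}[ht]
\caption{Values of $\Delta_k$ (rounded down) and $a_k$ (rounded up) for $x=\frac{16}{25}$.}\label{tab}
\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|ccccccccc|}\hline
$k$&0&1&2&3&4&5&6&7&8\\\hline
$\Delta_k$&0.1949&0.4196&0.5635&0.6555&0.7145&0.7522&0.7763&0.7918&0.8016\\
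$a_k$&5.14&8.62&10.79&11.60&11.45&10.73&9.75&8.68&\\\hline
\end{tabular}
\end{center}
\end{table}

The base $\frac{25}{16}$ can be lowered at the cost of a larger constant. Indeed, the series in (\ref{e:R}) converges whenever $\Delta_0>0$ and $w(2-x)<1$. Both conditions hold at $x=0.648$, so $n_g=S\phi^g+O(1.544^g)$.

\begin{corollary}
For every $g\geq270$ we have $n_{g+1}>1.6\,n_g$.
\end{corollary}

\begin{proof}
We use $S\geq3.78$ \cite{Zhao} and $\frac{25}{16\phi}<0.9657$. By Theorem~\ref{t:genus},
$$\frac{n_{g+1}-1.6\,n_g}{\phi^g}>(\phi-1.6)S-724\cdot0.9657^g>0.068-0.059>0.\qedhere$$
\end{proof}

We leave open whether a single positive value of $k$ gives $y^kP_F\preceq P_{F+2k}$ for all $F$. A positive answer would give the $k$-fold iterate of the Fibonacci inequality for every genus.

\end{document}
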